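\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=false]{hyperref}
\usepackage{mathpazo}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title{Geometry of non-autonomous discrete Painlev\'e equations related to the Weyl groups $W(E_8^{(1)})$ and $W(E_7^{(1)})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.5cm}

\begin{abstract}
Translations in the Weyl groups $W(E_8^{(1)})$ and $W(E_7^{(1)})$ act by Cremona maps attached to nine points in $\bbP^2$, respectively eight points in $\bbP^3$. For points supporting a pencil of cubics or a net of quadrics, Alonso and Suris expressed the translations along roots through geometric involutions. They left open the non-autonomous case of general points. We solve this problem in both dimensions and for all translations. The new involutions move the points along a fixed curve of genus one and are defined by an equality of two cross-ratios. Every translation of $W(E_8^{(1)})$ is a product of two of them. The same holds for $W(E_7^{(1)})$, except for one class of the root lattice modulo 2, where exactly four are needed. A second construction uses addition on a moving curve. In the plane it extends to generic surfaces of all Sakai types.
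\end{abstract}

\section{Introduction}
\label{intro}

QRT maps \cite{QRT} and Manin maps \cite{Manin} rest on the same mechanism. A pencil of rational curves meets the members of a pencil of elliptic curves in two moving points. Exchanging these points is a birational involution, and a product of two such involutions is a translation on every elliptic curve. Discrete Painlev\'e equations are non-autonomous deformations of these maps \cite{Sakai,KNY}. For them only one curve of the elliptic pencil survives, so there is no second intersection point to be taken.

We work over $\bbC$ and treat two dimensions together. Let
$$
(n,N,c)=(2,9,3)\quad{\rm or}\quad (n,N,c)=(3,8,2),
$$
so that $c(n-1)=n+1$. The variety $X=Bl_{P_1,\ldots,P_N}\bbP^n$ has the Picard lattice
$$
\Lambda=\bbZ\cE_0\oplus\bbZ\cE_1\oplus\ldots\oplus\bbZ\cE_N,
$$
where $\cE_0$ is the hyperplane class and $\cE_i$ is the exceptional divisor over $P_i$. We declare this basis orthogonal, with $\la\cE_0,\cE_0\ra=n-1$ and $\la\cE_i,\cE_i\ra=-1$, and write $|\lambda|^2=-\la\lambda,\lambda\ra$. The null root is
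$$
\delta=c\,\cE_0-\cE_1-\ldots-\cE_N,
$$
and the roots are the elements $\alpha\in\delta^\perp$ with $|\alpha|^2=2$. Permutations of $\cE_1,\ldots,\cE_N$ and the reflection $s_0$ in $\alpha_0=\cE_0-\cE_1-\ldots-\cE_{n+1}$ generate the group $W$, which is $W(E_8^{(1)})$ for $n=2$ and $W(E_7^{(1)})$ for $n=3$. Its translations are \cite{Kac}
\begin{equation}\label{Kac}
T_\alpha(\lambda)=\lambda+\la\delta,\lambda\ra\alpha-\Big(\frac12\la\delta,\lambda\ra\la\alpha,\alpha\ra+\la\alpha,\lambda\ra\Big)\delta,\qquad \alpha\in\delta^\perp/\bbZ\delta .
\end{equation}

A \emph{pseudo-isomorphism} is a birational map which is an isomorphism in codimension one. For surfaces it is an isomorphism. We say that a pseudo-isomorphism between two blow-ups as above \emph{realizes} $w\in W$ if it induces $w$ on $\Lambda$. As a map to $\bbP^n$ it is given by the linear system $|w^{-1}\cE_0|$, so it is unique up to a projective transformation of the target. The maps realizing $T_\alpha$ are the discrete Painlev\'e equations with symmetry $W(E_8^{(1)})$ for $n=2$, and Takenawa's systems \cite{T} for $n=3$.

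The configuration is \emph{autonomous} if $|\delta|$ defines an elliptic fibration $X\to\bbP^{n-1}$. In this case, a pencil $|\beta|$ with
\begin{equation}\label{beta}
\la\beta,\beta\ra=0,\qquad \la\beta,\delta\ra=2
\end{equation}
cuts out pairs of points on the fibers, and we denote by $J_\beta$ the involution exchanging the points of each pair. Alonso and Suris \cite{AS1} realized $T_{\cE_0-\cE_i-\cE_j-\cE_k}$ by two such involutions, along lines and along conics. In \cite{AS2} they extended the construction to other $\beta$ and to $\bbP^3$, factorized the translations along all roots, and identified the action of $J_\beta$ on $\Lambda$ as
\begin{equation}\label{iota}
\iota_\beta(\lambda)=-\lambda+\la\lambda,\delta\ra\beta+\la\lambda,\beta\ra\delta .
\end{equation}
We shall use the following identity from their work.

\begin{proposition}\label{prop AS}{\bf \cite{AS2}}
If $\beta,\beta'$ satisfy \eqref{beta}, then $\iota_\beta\,\iota_{\beta'}=T_{\beta-\beta'}$.
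\end{proposition}
\begin{proof}
With $\alpha=\beta-\beta'$, formula \eqref{iota} gives
$\iota_\beta\iota_{\beta'}(\lambda)=\lambda+\la\lambda,\delta\ra\alpha+\big(\la\lambda,\delta\ra\la\beta,\beta'\ra-\la\lambda,\alpha\ra\big)\delta$, and $\la\beta,\beta'\ra=-\frac12\la\alpha,\alpha\ra$.
\end{proof}

In the non-autonomous case, Kajiwara, Masuda, Noumi, Ohta and Yamada \cite{KMNOY,KMNOY1} described $T_{\cE_i-\cE_j}$ on $\bbP^2$ by addition on a moving cubic. The remaining roots, the non-autonomous maps of $\bbP^3$, and the special configurations with smaller symmetry are listed as open problems in \cite[sect.~6]{AS2}; see also the conclusions of \cite{AS1}. We prove the following.
\begin{itemize}
\item The involutions $J_\beta$ have non-autonomous versions $I_\beta$ in both dimensions. The points $P_i$ move along one fixed curve, and the image of a point is found from one cross-ratio (Theorem \ref{th inv}).
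\item Every translation, of any length, is a product of the $I_\beta$. We find the least number of factors. For products of two, we find the least total degree of the two pencils up to an additive constant (Theorem \ref{th fact}).
\item Every translation is an addition on a moving curve of genus one, followed by a single explicit Cremona map. For $T_{\cE_0-\cE_i-\cE_j-\cE_k}$ this map is quadratic (Theorem \ref{th moving}).
\item In the plane, the autonomous factorization holds for arbitrary singular fibers, and the construction with a moving cubic holds for generic surfaces of every Sakai type (Theorem \ref{th special}).
\end{itemize}

\section{Involutions defined by a fixed curve of genus one}
\label{s:inv}

\subsection{Points on a fixed curve}

Let $D\subset\bbP^n$ be a reduced irreducible curve which is a cubic for $n=2$ and an intersection of two quadrics for $n=3$. It is smooth, nodal or cuspidal, which corresponds to elliptic, multiplicative or additive equations. The group $\Pic^0(D)$ is divisible and acts on $D$ by translations. We identify smooth points of $D$ with their classes in $\Pic^1(D)$.

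Let $P_1,\ldots,P_N$ be smooth points of $D$. We keep the notation $D$ for the proper transform on $X$. Restriction to $D$ is a homomorphism
$$
\chi:\Lambda\to\Pic(D),\qquad \chi(\cE_i)=P_i,\qquad \deg\chi(\lambda)=\la\lambda,\delta\ra .
$$
We call the configuration \emph{admissible} if $\chi(\alpha)\ne0$ for all roots $\alpha$, and we assume this until Section \ref{s:special}. Very general $N$ points lie on a unique curve $D$ and are admissible. Conversely, an admissible homomorphism $\chi$ with the above degrees defines a blow-up $X_\chi$, in which $D$ is embedded by $|\chi(\cE_0)|$. The autonomous case is $\chi(\delta)=0$.

For $n=3$, a general quadric $Q\supset D$ is smooth. Its rulings cut out two classes $h_1,h_2\in\Pic^2(D)$ with $h_1+h_2=\chi(\cE_0)$. Either class determines $Q$, which is the union of the lines spanned by the divisors in $|h_i|$.

The next statement is the known linearization of the Weyl group action along $D$, see \cite{DO,Sakai,T,KMNOY1}. We prove it in the form needed here.

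\begin{proposition}\label{prop Cremona}
For $w\in W$ there is a unique pseudo-isomorphism $\varphi_w:X_\chi\dashrightarrow X_{\chi\circ w^{-1}}$ which realizes $w$ and is the identity on $D$. It is an isomorphism between neighborhoods of $D$. For $n=3$, it takes a general quadric $Q\supset D$ with ruling classes $h_i$ to the quadric with ruling classes
\begin{equation}\label{rulings}
h_i+\chi(\nu_w),\qquad \nu_w=\tfrac12(w^{-1}\cE_0-\cE_0)\in\Lambda .
\end{equation}
\end{proposition}
\begin{proof}
A projective transformation fixing $D$ pointwise is the identity, which gives uniqueness. The other assertions are clear for permutations, and they are stable under composition since $\nu_{w_2w_1}=\nu_{w_1}+w_1^{-1}\nu_{w_2}$. It remains to treat $w=s_0$.

By admissibility the points are distinct, and no $n+1$ of them lie on a hyperplane. The standard Cremona inversion centered at $P_1,\ldots,P_{n+1}$ lifts to the blow-ups of the source and target simplices at their vertices, and induces $s_0$. For $n=2$ the lift is an isomorphism. For $n=3$ it is an isomorphism outside the proper transforms of the six edges. These do not meet $D$, because a line meets $D$ in a scheme of length at most two.

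The curve $D$ meets the proper transform of the $i$-th face in the single point $\chi(s_0\cE_i)$. Its image therefore contains all vertices of the target simplex and spans $\bbP^n$. So $D$ is embedded by the complete system $|\chi(s_0\cE_0)|$, with the points $\chi(s_0\cE_i)$ at the vertices. Blowing up the remaining points, we obtain $\varphi_{s_0}$.

For $n=3$, the image of $Q$ is a quadric containing $D$, since $s_0\delta=\delta$. A general $Q$ contains no edge, and carries two pencils of twisted cubics through $P_1,\ldots,P_4$, of bidegrees $(2,1)$ and $(1,2)$. Their images have degree $3\cdot3-2\cdot4=1$, so they form the new rulings. They cut out on $D$ the classes $h_i+\chi(\cE_0)-P_1-\ldots-P_4=h_i+\chi(\alpha_0)$, and $\nu_{s_0}=\alpha_0$.
\end{proof}

\subsection{Conic classes}

We call the elements of the orbit $W\cE_N$ \emph{exceptional classes}. By Proposition \ref{prop Cremona}, each contains a unique effective divisor, which is irreducible and meets $D$ in one point. We denote the class and the divisor by the same letter. We call the elements of the orbit of
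$$
\beta^{\rm st}=\cE_0-\cE_1-\ldots-\cE_{n-1}
$$
\emph{conic classes}.

Let $L=\{\cE_N,\delta\}^\perp$. With the norm $|\cdot|^2$, this is the root lattice $E_8$, resp.\ $E_7$. We have $\Lambda=\bbZ\cE_N\oplus\bbZ\delta\oplus L$ and $L\simeq\delta^\perp/\bbZ\delta$. The group $W$ is generated by the translations and the Weyl group $W_0$ of $L$, which contains $-1_L$. The space $V=L/2L$ carries the quadratic form $q(v)=\frac12|v|^2\bmod 2$, and $W_0$ maps onto its orthogonal group \cite[Ch.~VI, \S4, Exercises 1, 3]{Bourbaki}. The orbits of $W_0$ on $V$ are therefore as follows.
\begin{itemize}
\item For $E_8$: zero, the non-zero vectors with $q=0$, and the vectors with $q=1$.
\item For $E_7$: zero, the non-zero vectors with $q=0$, the unique non-zero vector $r$ in the radical of the bilinear form, and the vectors $v\ne r$ with $q=1$. Here $q(r)=1$.
\end{itemize}

\begin{proposition}\label{prop lattice}
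The solutions of \eqref{beta} are the classes
\begin{equation}\label{beta v}
\beta_v=2\cE_N+v+\big(1+\tfrac14|v|^2\big)\delta,\qquad v\in L,\quad q(v)=0,
\end{equation}
and $\iota_{\beta_v}\in W$. The class $\beta_v$ is conic if and only if $v\notin 2L$, or equivalently $\beta_v-\delta\notin2\Lambda$.
\end{proposition}
\begin{proof}
A class with $\la\beta,\delta\ra=2$ has the form $2\cE_N+v+k\delta$. Its square is $4k-4-|v|^2$, which gives \eqref{beta v}. The map $\iota_{\beta_0}$ fixes $\cE_N$ and $\delta$ and is $-1$ on $L$. So it lies in $W_0$, and $\iota_{\beta_v}=T_v\iota_{\beta_0}\in W$.

If $v\in2L$, then $\frac14|v|^2$ is even. Hence the two conditions in the statement are equivalent, and $\beta^{\rm st}$ satisfies them. The group $W_0$ acts on the classes $\beta_v$ through its action on $v$, and $T_\mu\beta_v=\beta_{v+2\mu}$ for $\mu\in L$. The claim now follows from the list of orbits.
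\end{proof}

By Proposition \ref{prop Cremona}, the linear system of a conic class $\beta$ is a pencil, which cuts out on $D$ the complete pencil $|\chi(\beta)|$. For a general point $P$ we define the \emph{$\beta$-curve} through $P$. For $n=2$ it is the member of $|\beta|$ through $P$. For $n=3$ we intersect this member with the quadric $Q_P$ containing $D$ and $P$, and take the component through $P$.

\begin{proposition}\label{prop curves}
A general $\beta$-curve $S\subset X$ is smooth and rational, and $S\cdot\lambda=\la\beta,\lambda\ra$ for $\lambda\in\Lambda$. It meets $D$ in two distinct smooth points $A,B$ with $A+B=\chi(\beta)$. It is determined by these points and, for $n=3$, by its quadric. Any given $\varphi_w$ is an isomorphism near a general $\beta$-curve.
\end{proposition}
\begin{proof}
For $\beta=\beta^{\rm st}$, the curve $S$ is the proper transform of a line through $P_1$, resp.\ of a conic through $P_1,P_2$. Only the last assertion for $n=3$ needs an argument. The locus $Z$ where $\varphi_w$ is not a local isomorphism has dimension at most one and misses $D$. Let $\ell$ be the proper transform of the line $(P_1P_2)$. A general $S$ misses $\ell$. The pencils of planes and of quadrics define a morphism $X\setminus(D\cup\ell)\to\bbP^1\times\bbP^1$ with general fiber $S\setminus D$. The image of $Z\setminus\ell$ is not dense, so a general $S$ misses $Z$.

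For $\beta=u\beta^{\rm st}$ with $u\in W$, we transport these statements by $\varphi_u$, using $\varphi_w=\varphi_{wu}\circ\varphi_u^{-1}$.
\end{proof}

\subsection{Involutions along $\beta$-curves}

We supplement the configuration by an element $\ep\in\Pic^0(D)$ such that
$$
c\,\ep=\chi(\delta).
$$
Let $\beta=d\cE_0-\sum m_i\cE_i$ be a conic class. Choose an exceptional class $\sigma$ with $\la\sigma,\beta\ra=1$; if $\beta=u\beta^{\rm st}$, one can take $\sigma=u\cE_1$. Then
$$
\sigma'=\beta+\delta-\sigma=\iota_\beta(\sigma)
$$
is also exceptional, and $\la\sigma',\beta\ra=1$.

\begin{definition}\label{def inv}
The map $I_\beta:(P_1,\ldots,P_N;\ep;P)\mapsto(\bar P_1,\ldots,\bar P_N;-\ep;\bar P)$ is defined as follows. The new points lie on the same curve $D\subset\bbP^n$ and are
\begin{equation}\label{new points}
\bar P_i=P_i+(d-c\,m_i)\ep .
\end{equation}
Let $S$ be the $\beta$-curve through a general point $P$, and set
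$$
S\cap D=\{A,B\},\qquad S\cap\sigma=\{R\}.
$$
On the blow-up $\bar X$ at the new points, let $\bar S$ be the $\beta$-curve through $A+d\ep$ and $B+d\ep$. For $n=3$ it is taken on the same quadric $Q_P$. Let $\bar R$ be the point where $\bar S$ meets the divisor $\sigma'$ of $\bar X$. Then $\bar P\in\bar S$ is determined by the equality of cross-ratios
\begin{equation}\label{cr}
[A,\,B;\,R,\,P]_S=[B+d\ep,\,A+d\ep;\,\bar R,\,\bar P]_{\bar S}.
\end{equation}
\end{definition}

\begin{theorem}\label{th inv}
The map $I_\beta$ is a well-defined involution on the set of data $(P_1,\ldots,P_N;\ep;P)$, and does not depend on $\sigma$. The map $P\mapsto\bar P$ is a Cremona transformation which preserves $D$ and realizes $\iota_\beta$. For $n=3$ it preserves the quadrics containing $D$. For $\ep=0$ it coincides with $J_\beta$.
\end{theorem}
\begin{proof}
We first normalize $\varphi_{\iota_\beta}$ so that it preserves $D\subset\bbP^n$. Consider the involution
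$$
g(A)=\chi(\beta)+d\ep-A
$$
of $D$. It sends a class $M\in\Pic^k(D)$ to $k(\chi(\beta)+d\ep)-M$. The homomorphism $\bar\chi=g_*\circ\chi\circ\iota_\beta$ is admissible, and by \eqref{iota}
\begin{equation}\label{chi bar}
\bar\chi(\lambda)=\chi(\lambda)+\big(d\la\lambda,\delta\ra-c\la\lambda,\beta\ra\big)\ep .
\end{equation}
Since $c(n-1)=n+1$, this gives
$$
\bar\chi(\cE_0)=\chi(\cE_0),\qquad \bar\chi(\cE_i)=\bar P_i,\qquad \bar\chi(\delta)=-c\,\ep,\qquad \bar\chi(\beta)=\chi(\beta)+2d\ep .
$$
Thus $X_{\bar\chi}=\bar X$, with the original embedding of $D$, and $-\ep$ is a valid parameter for the new points. The map $g$ extends to a projective isomorphism $X_{\chi\circ\iota_\beta}\to\bar X$. Composing it with $\varphi_{\iota_\beta}$, we obtain a pseudo-isomorphism
$$
\Phi:X\dashrightarrow\bar X,\qquad \Phi_*=\iota_\beta,\qquad \Phi|_D=g .
$$

Let $n=3$. Then $\iota_\beta\cE_0=-\cE_0+4\beta+2d\delta$, so $\nu_{\iota_\beta}=-\cE_0+2\beta+d\delta$. By \eqref{rulings}, the map $\varphi_{\iota_\beta}$ replaces the ruling class $h_1$ by $2\chi(\beta)+2d\ep-h_2$, and $g_*$ sends this class to $h_2$. Hence $\Phi$ maps a general quadric containing $D$ to itself, and so acts trivially on their pencil.

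Next we show that $\Phi(P)=\bar P$. Since $\iota_\beta\beta=\beta$, Proposition \ref{prop curves} shows that $\Phi$ maps $S$ isomorphically onto a $\beta$-curve of $\bar X$. This curve passes through $g(A)=B+d\ep$ and $g(B)=A+d\ep$, and for $n=3$ it lies on $Q_P$. So it is $\bar S$. As $S\cdot\sigma=1$, the point $R$ is well defined. It differs from $A$ and $B$, because $\sigma$ meets $D$ in one fixed point. Finally, $\Phi$ takes $\sigma$ to $\sigma'$, so $\Phi(R)=\bar R$. An isomorphism of smooth rational curves preserves cross-ratios, so $\Phi(P)$ solves \eqref{cr}. The definition of $\Phi$ does not involve $\sigma$.

Applying \eqref{new points} again with $-\ep$ restores the original points. The new data give the same involution $g$, since $\bar\chi(\beta)-d\ep=\chi(\beta)+d\ep$. Thus $I_\beta\circ I_\beta$ acts trivially on $\Lambda$ and on $D$, and is the identity.

Let now $\ep=0$, so that $\bar X=X$ and $\bar S=S$. The elliptic fibration restricts on $S$ to a double cover of a line, with deck transformation $J_\beta$. Since $D$ is a fiber, $J_\beta$ exchanges $A$ and $B$. For general $S$, the point $R$ is general on $\sigma$, and the fiber $C$ through $R$ is smooth. It meets $\sigma$ only at $R$, and meets $\sigma'$ in one point $R'$. As $\delta|_C=0$, we have in $\Pic(C)$
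$$
R+R'=(\beta+\delta)|_C=\beta|_C=R+J_\beta(R).
$$
Hence $J_\beta(R)=R'$ lies on $\sigma'\cap S$, so it equals $\bar R$. The automorphisms $J_\beta$ and $\Phi$ of $S$ agree at three points, and therefore coincide.
\end{proof}

\subsection{Involutions along lines and conics}
\label{s:examples}

In the simplest cases, only curves and surfaces of degree at most three are needed besides $D$.

\begin{itemize}
\item[a)] \emph{Lines in $\bbP^2$:} $\beta=\cE_0-\cE_\ell$. The point $P_\ell$ is shifted by $-2\ep$ and the others by $\ep$. Split the other eight indices into two quadruples. Then $\sigma$ is the conic through $P_\ell$ and the first four old points, and $\sigma'$ is the conic through $\bar P_\ell$ and the last four new points. This is the non-autonomous Manin involution.

\item[b)] \emph{Conics in $\bbP^2$:} $\beta=2\cE_0-\cE_1-\ldots-\cE_4$. The points $P_1,\ldots,P_4$ are shifted by $-\ep$ and the others by $2\ep$. Take for $\sigma$ the conic through $P_1,P_2,P_3,P_5,P_6$. Then $\sigma'$ is the cubic through $\bar P_1,\bar P_2,\bar P_3,\bar P_7,\bar P_8,\bar P_9$ with a double point at $\bar P_4$. This is the non-autonomous version of the involution $I_{1,2,3,4}$ of \cite{AS1}.

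\item[c)] \emph{Conics in $\bbP^3$:} $\beta=\cE_0-\cE_1-\cE_2$. The points $P_1,P_2$ are shifted by $-\ep$ and the others by $\ep$. The curve $S$ is the section of $Q_P$ by the plane $(P_1P_2P)$. Take for $\sigma$ the plane $(P_1P_3P_4)$. Then $\sigma'$ is the quadratic cone with vertex $\bar P_2$ through $\bar P_1,\bar P_5,\ldots,\bar P_8$.
\end{itemize}

The case of eight points on $\bbP^1\times\bbP^1$ is covered by the usual change of basis in $\Lambda$ \cite[sect.~3.1]{AS1}. Here it is convenient to omit the shift $d\ep$ from $g$, as it only served to restore the plane embedding. Formulas \eqref{chi bar} and \eqref{cr} then become
$$
\bar\chi(\lambda)=\chi(\lambda)-\la\lambda,\beta\ra\chi(\delta),\qquad [A,B;R,P]_S=[B,A;\bar R,\bar P]_{\bar S},
$$
and $D$ is re-embedded by $\bar\chi(H_1)$, $\bar\chi(H_2)$, where $H_1,H_2$ are the classes of the rulings. For $\beta=H_1$ and $\beta=H_2$ this is a geometric counterpart of the known factorized form of the elliptic Painlev\'e equation \cite{NTY,KNY,CDT}.

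\section{Translations as products of involutions}
\label{s:fact}

\begin{definition}
An element $\alpha=a\cE_0-\sum a_i\cE_i\in\delta^\perp$ is called \emph{obstructed} if $n=3$, the number $a$ is odd, and $a_1\equiv\ldots\equiv a_8\pmod 2$.
\end{definition}

This depends only on $\alpha$ modulo $\delta$. An example is $\cE_0-2\cE_1-2\cE_2$. For $n=2$ nothing is obstructed.

\begin{theorem}\label{th fact}
Let $\alpha=a\cE_0-\sum a_i\cE_i\in\delta^\perp$.
\begin{enumerate}
\item If $\alpha$ is not obstructed, there are conic classes $\beta,\beta'$ with $\beta-\beta'\equiv\alpha\pmod{\bbZ\delta}$. For any such pair, $I_\beta\circ I_{\beta'}$ realizes $T_\alpha$. It preserves $D$ and $\ep$, and moves the points by
\begin{equation}\label{drift}
P_i\mapsto P_i+(c\,a_i-a)\ep .
\end{equation}
\item The degrees of any such pair satisfy
$$
d+d'\ge\frac c8|\alpha|^2+\frac2{n+1},
$$
and there is a pair for which $d+d'$ exceeds this bound by at most $6$.
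\item If $\alpha$ is obstructed, then $T_\alpha\ne\iota_\beta\iota_{\beta'}$ for all $\beta,\beta'$ satisfying \eqref{beta}. The least number of involutions $I_\beta$ whose product realizes $T_\alpha$ is four.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $[\alpha]$ be the class of $\alpha$ in $V$. For $n=3$, pairing with the roots $\cE_i-\cE_j$ and $\alpha_0$ shows that $[\alpha]$ lies in the radical exactly when all $a_i$ have the same parity. Adding $\delta$ if necessary, we can then make all $a_i$ even, and $[\alpha]=0$ exactly when $a$ is even. Thus $\alpha$ is obstructed if and only if $[\alpha]=r$.

1. By Proposition \ref{prop lattice}, the pair $\beta,\beta'$ exists if and only if $[\alpha]$ is a sum of two non-zero vectors with $q=0$. This property is invariant under $W_0$, so one example for each orbit other than $\{r\}$ suffices. For the zero orbit take $\beta=\beta'$. The other two orbits are represented by any vectors with $|\alpha|^2=2$ and $|\alpha|^2=4$. Such vectors are given by the following differences of conic classes:
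$$
\begin{array}{c|c|c}
 & |\alpha|^2=2 & |\alpha|^2=4\\ \hline
n=2 & (\cE_0-\cE_2)-(\cE_0-\cE_1) & (2\cE_0-\cE_1-\ldots-\cE_4)-(\cE_0-\cE_5)\\
n=3 & (\cE_0-\cE_2-\cE_3)-(\cE_0-\cE_1-\cE_3) & (\cE_0-\cE_1-\cE_2)-(\cE_0-\cE_3-\cE_4)
\end{array}
$$
By Theorem \ref{th inv} and Proposition \ref{prop AS}, the map $I_\beta\circ I_{\beta'}$ realizes $T_\alpha$. Its second factor is applied with the parameter $-\ep$. So the total shift of $P_i$ is $(d'-cm_i')\ep-(d-cm_i)\ep$, which is \eqref{drift}.

2. In $\Lambda\otimes\bbR$ write $\beta=x\cE_0+y\delta+u$ with $u\perp\cE_0,\delta$. Equations \eqref{beta} give $x=2/(n+1)$ and $4y=|u|^2-(n-1)x^2$. Hence
$$
d=x+cy=\frac1{n+1}+\frac c4|u|^2 .
$$
The orthogonal projection to $\{\cE_0,\delta\}^\perp$ maps $\delta^\perp/\bbZ\delta$ isometrically onto a lattice $\hat L\simeq L$ of full rank. Define $u'$ in the same way from $\beta'$. Then $|u-u'|^2=|\alpha|^2$, and the parallelogram law gives
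$$
d+d'=\frac2{n+1}+\frac c8|\alpha|^2+\frac c8|u+u'|^2 .
$$
This proves the lower bound. Replacing $(\beta,\beta')$ by $(T_\mu\beta,T_\mu\beta')$ keeps the difference modulo $\delta$, and adds an arbitrary element of $4\hat L$ to $u+u'$. So we can achieve $|u+u'|^2\le16\varrho^2$, where $\varrho$ is the covering radius of $L$. One has $\varrho^2=1$ for $E_8$ and $\varrho^2=3/2$ for $E_7$ \cite[Ch.~4, \S8]{CS}. In both cases $2c\varrho^2=6$.

3. An equality $T_\alpha=\iota_{\beta_v}\iota_{\beta_{v'}}$ would imply $v=v'+r$ in $V$. Then $q(v)=q(v')+1$, contradicting \eqref{beta v}. A product of an odd number of maps $\iota_\beta$ acts as $-1$ on $\delta^\perp/\bbZ\delta$ and is not a translation. Four factors suffice, because for a root $\gamma$ neither $\gamma$ nor $\alpha-\gamma$ is obstructed.
\end{proof}

For comparison with part 2, formula \eqref{Kac} shows that the map realizing $T_\alpha$ has degree $1+\frac12c(n+1)|\alpha|^2$.

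In particular, the involution a) of Section \ref{s:examples} with $\ell=4$, followed by the involution b), is the discrete Painlev\'e equation for $T_{\cE_0-\cE_1-\cE_2-\cE_3}$. The points $P_1,P_2,P_3$ move along the fixed cubic by $2\ep$ and the other six by $-\ep$. This answers the first question in the conclusions of \cite{AS1}, and for $\ep=0$ it reduces to Theorem~1 of that paper. Taking $\ell=5$ instead gives a translation with $|\alpha|^2=4$, of the next-nearest-neighbor type studied in \cite{JN}.

\section{Translations along a moving curve}
\label{s:moving}

On an autonomous $X$, let $\tau_\alpha$ be the map $P\mapsto P+\alpha|_C$ on the smooth fibers $C$. Since $J_\beta(P)=\beta|_C-P$, we have $J_\beta\circ J_{\beta'}=\tau_{\beta-\beta'}$. By Theorems \ref{th inv} and \ref{th fact}, every $\tau_\alpha$ is a product of such involutions, realizes $T_\alpha$, and is an isomorphism near $D$.

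These maps also describe the non-autonomous dynamics. Let $\chi(\delta)\neq0$. Following \cite{KMNOY}, we omit one point. The hypersurfaces of degree $c$ through $P_1,\ldots,P_{N-1}$ have one further common point, $P_N'=P_N+\chi(\delta)$. The variety
$$
X'=Bl_{P_1,\ldots,P_{N-1},P_N'}\bbP^n
$$
is autonomous. It is admissible, because every root is congruent modulo $\delta$ to a root in $L$, and the latter does not involve $\cE_N$. We regard $P_N$ as a point of $X'$.

\begin{definition}\label{def exchange}
Let $F$ be an exceptional class and $P_*\in X'$. Let $\cE_*$ be the exceptional divisor of $Bl_{P_*}X'$. The \emph{exchange map} $\rho_{F,P_*}$ is the rational map given by the complete linear system
$$
\big|\,\cE_0+\la\cE_0,F\ra(F-\cE_*)\,\big| .
$$
\end{definition}

This class is the image of $\cE_0$ under the reflection which exchanges $F$ and $\cE_*$.

\begin{theorem}\label{th moving}
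Let $\alpha\in\delta^\perp$, and let $\tau_\alpha$ be the translation on $X'$. Set $F=T_\alpha(\cE_N)$ and $P_*=\tau_\alpha(P_N)$. Then $\rho_{F,P_*}\circ\tau_\alpha$ is the Cremona map which realizes $T_\alpha$ on $X$.
\end{theorem}
\begin{proof}
Put $w=T_\alpha$ and $k=\la\cE_0,F\ra=\la w^{-1}\cE_0,\cE_N\ra$. Then $w^{-1}\cE_0=\lambda-k\cE_N$, where $\lambda$ is a combination of $\cE_0,\ldots,\cE_{N-1}$. On the variety
$$
Y=Bl_{P_N}X'=Bl_{P_N'}X,
$$
let $\cE$ and $\cE'$ be the exceptional divisors over $P_N$ and $P'_N$. The map realizing $w$ on $X$ is given on $Y$ by the complete linear system of the class
\begin{equation}\label{split}
\lambda-k\cE=(\lambda-k\cE')+k(\cE'-\cE).
\end{equation}
The map $\tau_\alpha$ is an isomorphism near $P_N$, so it lifts to a pseudo-isomorphism $Y\dashrightarrow Bl_{P_*}X'$. Since $\tau_\alpha$ induces $w$ on $\Pic(X')$, the lift acts by
$$
\lambda-k\cE'\mapsto\cE_0,\qquad \cE'\mapsto F,\qquad \cE\mapsto\cE_* .
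$$
It therefore takes the complete linear system of \eqref{split} to that of $\cE_0+k(F-\cE_*)$.
\end{proof}

Up to relabeling and inversion, there are two kinds of translations along roots.
\begin{itemize}
\item For $\alpha=\cE_i-\cE_N$ we have $F=\cE_i$, and the exchange map is the identity. For $n=2$ this is the result of \cite{KMNOY}. For $n=3$ it says that Takenawa's map is $\bar P=P+P_i-P_8'$ on the elliptic quartic through $P_1,\ldots,P_7,P$.
\item For $\alpha=\cE_0-\cE_1-\ldots-\cE_n-\cE_N$, the divisor $F$ is the hyperplane through $P_1,\ldots,P_n$. The exchange map is given by
$$
\big|\,n\cE_0-(n-1)(\cE_1+\ldots+\cE_n+\cE_*)\,\big| .
$$
For general points this is the standard Cremona inversion centered at $P_1,\ldots,P_n,P_*$.
\end{itemize}
Thus the equation for $T_{\cE_0-\cE_1-\cE_2-\cE_9}$ is the map $I_{1,2,9,\ell}\circ I_\ell$ of \cite{AS1}, formed with the pencil of cubics through $P_1,\ldots,P_8$, followed by one quadratic transformation. A different way of correcting autonomous maps by a Cremona transformation, based on pencils of quadrics, was introduced in \cite{ASW}.

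\section{Involutions for special configurations in $\bbP^2$}
\label{s:special}

We now set $n=2$ and drop admissibility. The nine points may be infinitely near, with $\cE_i$ denoting total transforms. We assume only that $\delta=-K_X$ is nef. By adjunction, every irreducible curve of negative square is then a $(-1)$-curve or a $(-2)$-curve. Let $W_X$ be the group generated by the reflections in the $(-2)$-curves.

If $|\delta|$ is a pencil without base points, then $X$ is a rational elliptic surface with a section. Every such relatively minimal surface arises in this way, and the maps $\tau_\alpha$ form its Mordell--Weil group. By a \emph{conic bundle} we mean a pencil $|\beta|$ of rational curves without base points. It satisfies \eqref{beta} and defines an involution $J_\beta$.

If $|\delta|$ consists of a single divisor $D$, possibly reducible or non-reduced, then $X$ is one of the surfaces classified in \cite{Sakai}. We call it a \emph{generic Sakai surface} if all its $(-2)$-curves are components of $D$. A \emph{translation of $X$} is an element $w$ of a coset $W_XT_\alpha$ which permutes the $(-2)$-curves. The associated discrete Painlev\'e map is given by $|w^{-1}\cE_0|$. On the symmetry lattice, which is the orthogonal complement of the components of $D$, such a $w$ acts by $\lambda\mapsto\lambda-\la\alpha,\lambda\ra\delta$. Since $E_8$ is unimodular, every shift of the root variables by a weight has this form.

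\begin{theorem}\label{th special}\quad
\begin{enumerate}
\item Let $X$ be a rational elliptic surface as above, with arbitrary singular fibers. For every $\alpha\in\delta^\perp$ there are conic bundles $|\beta|$, $|\beta'|$ with $\tau_\alpha=J_\beta\circ J_{\beta'}$. Moreover, $(\tau_\alpha)_*\in W_XT_\alpha$.
\item Let $X$ be a generic Sakai surface of any type, and let $w\in W_XT_\alpha$ be a translation of $X$. Let $X'$ be the rational elliptic surface defined by the cubics through $P_1,\ldots,P_8$, and write $\tau_\alpha=J_\beta\circ J_{\beta'}$ on $X'$. Then the discrete Painlev\'e map associated with $w$ is
$$
\rho_{F,P_*}\circ J_\beta\circ J_{\beta'},\qquad F=w(\cE_9),\quad P_*=\tau_\alpha(P_9).
$$
\end{enumerate}
\end{theorem}

For the proof, we have to replace conic classes by conic bundles and correct formula \eqref{iota}.

\begin{proposition}\label{prop nef}
Let $X$ be a rational elliptic surface as above and $\gamma$ a conic class. The orbit $W_X\gamma$ contains the class $\beta$ of a conic bundle. The map $\iota_\gamma$ normalizes $W_X$, and $(J_\beta)_*\in W_X\iota_\gamma$.
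\end{proposition}
\begin{proof}
By the criterion of Proposition \ref{prop lattice}, all elements of $W_X\gamma$ are conic classes. They are effective by the Riemann--Roch theorem, since $\delta$ is nef. Choose $\beta\in W_X\gamma$ of least degree with respect to an ample divisor. Then $\la\beta,C\ra\ge0$ for each $(-2)$-curve $C$, as otherwise the reflection in $C$ would lower the degree.

Let $E$ be a $(-1)$-curve. As in \eqref{beta v}, write $\beta=2E+v+(1+\frac14|v|^2)\delta$ with $v\perp E,\delta$. Here $v\ne0$, because $\beta-\delta\notin2\Lambda$. So the integer $\la\beta,E\ra=\frac14|v|^2-1$ is non-negative, and $\beta$ is nef. On a rational surface with effective $-K_X$, a nef class with $-K_X\cdot\beta\ge2$ has no base points and has $h^1=0$ \cite[Theorem III.1]{H}. Thus $h^0(\beta)=2$, and by adjunction $|\beta|$ is a conic bundle.

The pencils $|\beta|$ and $|\delta|$ define a morphism $X\to\bbP^1\times\bbP^1$ of degree two, with deck transformation $J_\beta$. It contracts exactly the $(-2)$-curves orthogonal to $\beta$. Hence $X$ is the minimal resolution of a double cover with Du Val singularities, and $J_\beta$ is an automorphism. The contracted curves are the simple roots of a finite root system. Let $w_0\in W_X$ be the longest element of its Weyl group.

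We use the standard description of the deck transformation on such a resolution, which is read off from \cite[III.7]{BHPV}. It reverses the chains $A_k$, acts by the non-trivial symmetry on the diagrams $D_{2k+1}$ and $E_6$, and acts trivially on the other diagrams. In other words, it acts on the contracted curves as $-w_0$. On their orthogonal complement in $\Lambda\otimes\bbR$, the invariant classes come from $\bbP^1\times\bbP^1$, so they are spanned by $\beta$ and $\delta$. On the other hand, $\iota_\beta$ is $+1$ on $\beta,\delta$ and $-1$ on $\{\beta,\delta\}^\perp$. Therefore
$$
(J_\beta)_*=w_0\,\iota_\beta .
$$
An automorphism normalizes $W_X$, and hence so does $\iota_\beta$. Finally, $\iota_\gamma$ is conjugate to $\iota_\beta$ by an element of $W_X$. So it also normalizes $W_X$, and $W_X\iota_\gamma=W_X\iota_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th special}]
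1. By Theorem \ref{th fact}, there are conic classes $\gamma,\gamma'$ with $\gamma-\gamma'\equiv\alpha\pmod{\bbZ\delta}$. Let $\beta,\beta'$ be the corresponding classes from Proposition \ref{prop nef}. They differ from $\gamma,\gamma'$ by combinations of $(-2)$-curves, which lie in the singular fibers. So $(\beta-\beta')|_C=\alpha|_C$ on each smooth fiber $C$, and $J_\beta\circ J_{\beta'}=\tau_\alpha$. Also $(\tau_\alpha)_*\in W_X\iota_\gamma\iota_{\gamma'}=W_XT_\alpha$.

2. Contract $\cE_9$ on $X$ to obtain a surface $X_8$. The class $\delta+\cE_9$ is nef and has square one, so $X_8$ is a weak del Pezzo surface of degree one. Its anticanonical system is a pencil with a single base point $P_9'$ \cite[sect.~8.3]{Dolgachev}, and $X'=Bl_{P_9'}X_8$. We have $P_9\ne P_9'$, because $|\delta|$ does not move on $X$.

We claim that the $(-2)$-curves of $X$ and $X'$ have the same classes in $\Lambda$. Since $\delta$ is nef on both surfaces, neither $P_9$ nor $P_9'$ lies on a $(-2)$-curve of $X_8$. By genericity, all $(-2)$-curves of $X_8$ are then components of the image $D_8$ of $D$. Every member of $|-K_{X_8}|$ consists of one simple component of anticanonical degree one and of $(-2)$-curves. Hence all members other than $D_8$ are irreducible, and the degree one component of $D_8$ passes simply through both $P_9$ and $P_9'$. This proves the claim, and in particular $W_{X'}=W_X$.

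By part 1, both $w$ and $(\tau_\alpha)_*$ lie in $W_XT_\alpha$ and permute the $(-2)$-curves. These curves are the simple roots of $W_X$, and an element of a Weyl group which permutes the simple roots is trivial. So $(\tau_\alpha)_*=w$. The proof of Theorem \ref{th moving} used only this equality and the fact that $\tau_\alpha$ is a pseudo-automorphism of $X'$ which is an isomorphism near $P_9$. Here $\tau_\alpha$ is an automorphism, so that proof applies without change.
\end{proof}

\section{Conclusions}

We have constructed all translations of $W(E_8^{(1)})$ on $\bbP^2$ and of $W(E_7^{(1)})$ on $\bbP^3$ geometrically, without assuming that the configuration is autonomous. Two questions are not settled here.
\smallskip

1) For a reducible anticanonical divisor, Theorem \ref{th special} gives the construction with a moving cubic, but not an analog of the rule \eqref{cr}. If a multiple component of $D$ meets the $\beta$-curves, the points $A$ and $B$ coalesce, and the cross-ratio has to be replaced by a suitable limit. Non-autonomous surfaces with $(-2)$-curves outside $D$ are also not covered.
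\smallskip

2) In $\bbP^3$ we considered only admissible configurations on an irreducible quartic. A three-dimensional version of Theorem \ref{th special} would require a substitute for Proposition \ref{prop nef} for special nets of quadrics.

\end{document}
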